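# RELIC GRAVITONS VERSUS MAGNETIC SEEDS IN STRING COSMOLOGY BACKGROUNDS

Claude

*Autonomous unpublished manuscript*

## Abstract

In pre-big-bang cosmology the growth of the string coupling amplifies both gravitons and photons. With a power-law string phase and the heterotic photon coupling, a detectable graviton background and galactic seed fields are known to exclude each other. I allow the curvature and the coupling to be general non-decreasing functions, the coupling growing no faster than the cube of the scale factor. I then derive an upper bound on the graviton spectrum in terms of the strength of the seeds, and construct backgrounds which attain it up to a constant factor. In the heterotic case the largest spectrum is linear in frequency and scales as the inverse fourth root of the seed energy. The known exclusion does not survive in the LIGO band. In the pulsar-timing band it holds for every background of the class.

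## Table of Contents

1. Introduction.
2. General model of background evolution.
3. Fluctuations before exit and after reentry.
4. Electromagnetic spectrum.
5. The growing mode and the graviton bound.
6. Extremal backgrounds.
7. Seed fields and graviton detection.
   - 7.1. Interferometers.
   - 7.2. Pulsar timing.
8. Conclusion.

## 1. Introduction.

A time-dependent string coupling $g$ acts on vacuum fluctuations in two ways. It changes the Planck mass, and so contributes to the production of gravitons [1,2]. It also breaks the conformal invariance of the Maxwell field, and so produces photons which may seed the galactic dynamo [1,3]. Since one function controls both effects, the two spectra cannot be chosen independently.

Gasperini [1] compared them for a string phase with constant curvature and constant $\beta=d\ln g/d\ln a$. He found that, within the linear regime, the parameters giving seeds and those giving a signal for LIGO occupy disjoint regions. Gasperini and Nicotri [4] showed that the regions overlap for the Type I coupling, and proposed the overlap as a way of telling Type I from heterotic strings. Ref. [5] treated a general power $g^{-\lambda}$ for the photon pump field and added the constraints from scalar perturbations. It again found the heterotic case excluded. The graviton spectrum has since been compared with pulsar-timing data [6]. These analyses take $\beta$ constant during the string phase, and the non-minimal models of [7] add one more power-law phase.

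In ordinary inflation there are bounds on magnetogenesis which do not assume a power law [9,10]. They rest on the back-reaction of the electric field [8], an idea which I shall also use, and one of them constrains the tensor amplitude [9]. There, however, the Planck mass is fixed. In string cosmology it varies by many orders of magnitude, and gravitons can grow outside the horizon.

The aim of this paper is to find how large the graviton spectrum can be, for given seeds, when the power-law assumption is dropped. For the heterotic coupling the answer is

$$
\Omega_g(f)\le 1.1\times10^{6}\;\Omega_r\;\epsilon^{3/4}\left[\frac{\gamma_1^2\,X(f)}{r}\right]^{1/4},
\qquad X(f)\simeq4.4\times10^{-45}\left(\frac{f}{\rm Hz}\right)^4 . \tag{1.1}
$$

Here $r$ is the fraction of the radiation energy stored in the seeds, $\epsilon\le1$ is the tolerated back-reaction, and $\gamma_1=H_1/(\sqrt6\pi M_P)$ measures the final curvature.

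I will establish three points:

*i)* The bound (1.1) holds for the whole class of Sect. 2, and extends to other photon couplings and to slower growth of $g$.

*ii)* Its dependence on $f$ and $r$ is optimal. The numerical constant is not.

*iii)* Heterotic seeds are compatible with a signal in the LIGO band, but not with a vacuum-graviton origin of the pulsar-timing signal.

As in [1,4,5], I use linear perturbation theory with the lowest-order pump fields, also in the string phase. The background is prescribed kinematically, and only gravitons amplified from the vacuum are counted.

## 2. General model of background evolution.

Consider a spatially flat metric in the String frame, with conformal time $\eta$ and $N=\ln a$. Let $g$ be the four-dimensional string coupling and $M=M_s/g$ the reduced Planck mass. The pre-big-bang epoch ends at $N_1$, where $H=H_1$, $g=g_1$ and $M=M_P$. I define

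$$
\beta=\frac{d\ln g}{dN},\qquad u=\frac{d\ln H}{dN},\qquad
\gamma=\frac{H}{\sqrt6\,\pi M},\qquad x=\frac{k}{aH}. \tag{2.1}
$$

The background is required to satisfy three conditions.

**(A)** For $N\le N_1$, $H$ is positive, continuous, piecewise smooth and non-decreasing.

**(B)** For $N\le N_1$ one has $0\le\beta\le B$, and the total variation of $\beta$ in any one e-fold is at most 3. Here $B$ is a constant with $(3+\sqrt3)/2\le B\le3$.

**(C)** For $N>N_1$, $g$ is constant, and $0\le p/\rho\le1/3$ until a late stage of radiation domination.

The four-dimensional dilaton-driven phase has $\beta=(3+\sqrt3)/2$ and $u=\sqrt3$, which explains the lower limit on $B$. The upper limit is the one adopted in [4-6] to avoid instabilities. Condition (B) allows jumps of $\beta$, as in [1], but excludes rapid oscillations. Condition (C) allows an axion-dominated era. By (A) and (B), $\gamma$ is non-decreasing before $N_1$ and $x$ decreases at least as fast as $e^{-N}$.

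Each polarization has a canonical variable obeying $\psi''+(k^2-z''/z)\psi=0$, where a prime is $d/d\eta$. The pump fields are

$$
z_h=a/g \quad\text{(gravitons)},\qquad z_A=g^{-\lambda}\quad\text{(photons)},\qquad\lambda>0 . \tag{2.2}
$$

The heterotic string has $\lambda=1$. Type I with frozen internal dimensions has $\lambda=1/2$ [4].

In terms of $P=\sqrt{2k}\,\psi$ and $Q=\sqrt{2/k}\;z(\psi/z)'$ the mode equation reads

$$
\frac{dP}{dN}=xQ+cP,\qquad \frac{dQ}{dN}=-xP-cQ,\qquad {\rm Im}(PQ^*)=1, \tag{2.3}
$$

with $c=1-\beta$ for gravitons and $c=-\lambda\beta$ for photons. The vacuum mode is, up to a phase, the limit for $N_i\to-\infty$ of the solution with $(P,Q)=(1,-i)$ at $N_i$.

The quantity $\mathcal N=(|P|^2+|Q|^2)/2$ is twice the occupation number plus one. Eq. (2.3) gives

$$
\left|\frac{d\ln\mathcal N}{dN}\right|\le2|c|,\qquad
|\alpha_1P+\alpha_2Q|^2\ge\frac{\alpha_1^2+\alpha_2^2}{2\mathcal N}\quad(\alpha_1,\alpha_2\ \text{real}). \tag{2.4}
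$$

The second inequality holds because the quadratic form on its left has trace $2\mathcal N$ and determinant 1.

The energy density per logarithmic interval, summed over polarizations, is $k^4\mathcal N/(2\pi^2a^4)$. In units of $3H^2M^2$ it equals $\gamma^2x^4\mathcal N$. Negligible electromagnetic back-reaction is therefore the following requirement.

**(D)** $\gamma^2x^4\mathcal N_A\le\epsilon$ for all $N\le N_1$ and all modes with $x\le1$.

After $N_1$, free propagation conserves $\mathcal N_A$. Let $k_G$ be the galactic mode, with present frequency $f_G\sim10^{-14}$ Hz, and let $\rho_r$ be the present radiation density. The seed fraction is

$$
r=X(f_G)\,\mathcal N_A(k_G,N_1),\qquad X(f)=\frac{8\pi^2f^4}{\rho_r}. \tag{2.5}
$$

The dynamo criterion of [1,4,5,11] is $r\gtrsim10^{-34}$. Dissipation in the plasma can only make the actual field weaker than (2.5).

## 3. Fluctuations before exit and after reentry.

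I first show that little amplification occurs before a mode leaves the horizon. Put $S={\rm Re}(PQ^*)$ and $D=(|P|^2-|Q|^2)/2$. Then

$$
\mathcal N^2-S^2-D^2=1,\qquad \frac{d\mathcal N}{dN}=2cD,\qquad \frac{dS}{dN}=-2xD .
$$

For $x>|c|$ define $\tanh\chi=c/x$ and $J=\mathcal N\cosh\chi+S\sinh\chi$. The quantity $J$ changes only through $\chi$:

$$
|dJ|=|\mathcal N\sinh\chi+S\cosh\chi|\,|d\chi|\le\sqrt{J^2-1}\,|d\chi| .
$$

In the remote past $J\to1$, so ${\rm arcosh}\,J$ is bounded by the total variation of $\chi$. Since $\mathcal N\le\cosh({\rm arcosh}\,J+|\chi|)$,

$$
\mathcal N\le\cosh\left(|\chi|+\int|d\chi|\right),\qquad
|d\chi|\le\frac{x\,|dc|+|c|\,|dx|}{x^2-c^2}. \tag{3.1}
$$

Apply this to gravitons, for which $|c|\le2$, at the time when $x=4$. The term $|\chi|$ and the integral of the $|dx|$ term are each at most ${\rm artanh}(1/2)<0.55$. After going back $j$ e-folds one has $x\ge x_j=4e^j$. By (B), the $|dc|$ term then contributes at most $3\sum_{j\ge0}x_j/(x_j^2-4)<1.45$.

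Hence $\mathcal N_h\le\cosh2.55<6.5$ at $x=4$. Moreover $x^4\mathcal N_h$ is non-increasing, by (2.4). Thus

$$
x^4\mathcal N_h\le K\equiv1700\qquad(x\le4,\ N\le N_1). \tag{3.2}
$$

In particular the gravitons outside the horizon carry at most a fraction $K\gamma_1^2$ of the critical density per logarithmic interval.

For photons one uses (3.1) down to $x=6\lambda+1$, and (2.4) from there to $x=1$. This gives

$$
\mathcal N_A\le K_A\qquad\text{at }x=1, \tag{3.3}
$$

where $K_A$ depends only on $\lambda$.

To follow gravitons outside the horizon I use $h=\gamma xP$ and $v=\gamma x^2Q$. The usual tensor power spectrum is $12|h|^2$. Eq. (2.3) becomes

$$
\frac{dh}{dN}=v,\qquad\frac{dv}{dN}=(2\beta-3-u)\,v-x^2h . \tag{3.4}
$$

After $N_1$ one has $\beta=0$ and $-2\le u\le-3/2$. The function $E=|h+v|^2+x^2|h|^2$ then obeys

$$
\frac{dE}{dN}=-2(2+u)\left[|v|^2+{\rm Re}(vh^*)+x^2|h|^2\right]. \tag{3.5}
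$$

It is constant during radiation domination, and non-increasing whenever $x\ge1/2$. For $x\gg1$, $E/2$ tends to $\gamma^2x^4\mathcal N_h$. For modes reentering well before matter-radiation equality the present spectrum is therefore $\Omega_g=\Omega_rE/2$, with $E$ evaluated late in the radiation era.

While $x\le1/2$, eq. (3.4) gives $d(|h|+|v|)/dN\le x^2|h|$. Also $\int x^2dN\le1/4$ over this period, because $d\ln x/dN\ge1/2$. Hence $E\le\frac54e^{1/2}(|h_1|+|v_1|)^2$ at $x=1/2$, where the subscript 1 refers to $N_1$.

Let $f_1$ be the present frequency of the mode $k_1=a_1H_1$. For $f\le f_1/2$ we obtain

$$
\Omega_g\le1.04\;\Omega_r\,(|h_1|+|v_1|)^2 . \tag{3.6}
$$

If radiation dominates from $N_1$ onwards, we also have

$$
\Omega_g\ge\tfrac12\,\Omega_r|h_1+v_1|^2,\qquad X(f)=\gamma_1^2(f/f_1)^4 . \tag{3.7}
$$

## 4. Electromagnetic spectrum.

Take two times $\bar N\le N\le N_1$. A bar denotes evaluation at $\bar N$, and $R=g/\bar g\ge1$. From (2.4), for every mode,

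$$
\mathcal N_A\le R^{2\lambda}\,\bar{\mathcal N}_A . \tag{4.1}
$$

I now need estimates in the opposite direction, for the mode $k=\bar a\bar H$ which exits at $\bar N$.

Let $\tau\ge0$ be conformal time measured backwards from $N$. By (A), the time $\bar N$ corresponds to $\bar\tau\le1/k$. For any wavenumber $q$, let $\varphi_q$ solve

$$
\partial_\tau(z^2\partial_\tau\varphi_q)=-q^2z^2\varphi_q,\qquad\varphi_q(0)=1,\quad\partial_\tau\varphi_q(0)=0, \tag{4.2}
$$

where $z=z_A$ is non-decreasing in $\tau$. As long as $\varphi_q\ge0$ we have $\partial_\tau\varphi_q\le0$, and so $\partial_\tau^2\varphi_q+q^2\varphi_q\ge0$. Variation of constants then gives

$$
\varphi_q\ge\cos q\tau\qquad(0\le q\tau\le\pi/2). \tag{4.3}
$$

The function $\varphi_q$ defines a real solution $(\tilde P,\tilde Q)$ of (2.3), with $\tilde P=z\varphi_q/z(0)$, which equals $(1,0)$ at $N$. The Wronskian $\tilde PQ-\tilde QP$ is constant, and so equals $Q(N)$.

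For $q=k$, evaluate the Wronskian at $\bar N$, where $\tilde P\ge R^\lambda\cos1$. Eqs. (2.4), (3.3) and (4.1) give

$$
\frac{\cos^21}{4K_A}\,R^{2\lambda}\le\mathcal N_A\le K_AR^{2\lambda}\qquad(k=\bar a\bar H). \tag{4.4}
$$

This replaces the two-branch photon spectrum of [1] for any history in the class.

Combining (4.4) with (D) limits the growth of $g$. A much better constant follows from applying (D) to all $q\le k$ together, by a standard argument from the spectral theory of Krein systems (see [12]).

Replace $z$ by a constant before an early time $N_i$, and start the vacuum there. In that region $z\varphi_q$ is a sinusoid. By the Wronskian its amplitude is $\mathcal A_q=z(0)|Q_q(N)|$. The eigenfunction expansion of the half-line problem (4.2) states that, for a real $Y$ of compact support,

$$
\int_0^\infty Y^2z^2d\tau=\frac2\pi\int_0^\infty\frac{dq}{\mathcal A_q^2}\left(\int_0^\infty Y\varphi_qz^2d\tau\right)^2 . \tag{4.5}
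$$

Choose $Y=z^{-2}\cos k\tau$ for $1\le k\tau\le\pi/2$, and $Y=0$ elsewhere. Set $I=\int_1^{\pi/2}\cos^2\theta\,d\theta>0.058$.

On the support of $Y$ we have $z\ge\bar z$, so the left side of (4.5) is at most $I/(k\bar z^2)$. For $q\le k$, the inner integral on the right is at least $I/k$, by (4.3). Letting $N_i\to-\infty$ and using Fatou's lemma,

$$
\int_0^k\frac{dq}{|Q_q(N)|^2}\le\frac{\pi}{2I}\,kR^{-2\lambda}. \tag{4.6}
$$

On the other hand, (D) gives $|Q_q|^{-2}\ge\gamma^2x^4(q/k)^4/(2\epsilon)$, where $x$ refers to the mode $k$. The integral in (4.6) is thus at least $k\gamma^2x^4/(10\epsilon)$. With the notation $\Delta=N-\bar N$ we conclude that

$$
\gamma\,\xi^2R^\lambda\le b\equiv17\sqrt\epsilon,\qquad
\xi\equiv\frac{\bar a\bar H}{aH}\le e^{-\Delta}. \tag{4.7}
$$

The seeds give a second constraint. Consider any mode $k\ge k_G$, of present frequency $f$, at a time when its $x$ is at most 1. Apply (4.1) to $k_G$ between $N$ and $N_1$, and then apply (D) at $N$:

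$$
r\le\epsilon\,\frac{X(f)}{\gamma^2x^4}\left(\frac{g_1}{g}\right)^{2\lambda}.
$$

By (A), $g_1/g\le\gamma_1/\gamma$. Therefore

$$
\gamma^{1+\lambda}x^2\le Z\equiv\gamma_1^\lambda\left[\frac{\epsilon X(f)}{r}\right]^{1/2}. \tag{4.8}
$$

Strong seeds thus force the curvature, in Planck units, to be small when the mode $k$ exits. If gravitons froze at exit, (4.8) would settle the problem. They do not freeze when $\beta>3/2$, and their later growth must be estimated.

## 5. The growing mode and the graviton bound.

Let $f_G\le f\le f_1/2$. Assume $B>3-2/(1+\lambda)$, which is automatic if $B=3$ or $\lambda\le2$. Define

$$
\Xi=\frac{X(f)}{r}\left(\frac{f_G}{f}\right)^{\max(0,\,4-2\lambda B)},\qquad
p=\begin{cases}\dfrac{1-(1-\lambda)B}{\lambda\,[(1+\lambda)B-2]},&\lambda B>2,\\[3mm]
\dfrac{3-B}{\lambda B},&\lambda B\le2 .\end{cases} \tag{5.1}
$$

I will show that every background satisfying (A)-(D) obeys

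$$
\frac{\Omega_g(f)}{\Omega_r}\le C\,\gamma_1^2\;\Xi^{\,p}\times
\begin{cases}(\epsilon/\gamma_1^2)^{1-\lambda p},&\lambda B>2,\\ 1,&\lambda B\le2,\end{cases} \tag{5.2}
$$

with $C$ depending only on $\lambda$ and $B$.

Let $N_k$ be the exit time of the mode and $n=N-N_k$, so that $x\le e^{-n}$. Put $W=\sqrt{2K}$. By (3.2), $|v|\le W\gamma$ for $n\ge0$, and $|h|\le W\gamma$ at $n=0$. Since $\gamma$ is non-decreasing, it follows that $|h|\le W\gamma\,(1+n)$.

The second equation in (3.4) integrates to

$$
v(N)=\mathcal G(N,N_k)\,v(N_k)-\int_{N_k}^N\mathcal G(N,\bar N)\,\bar x^2\,\bar h\,d\bar N,\qquad
\mathcal G=R^2e^{-3\Delta}\,\frac{\bar H}{H}. \tag{5.3}
$$

Introduce

$$
V(N,\bar N)=\bar\gamma\,\mathcal G=\gamma R\,\xi^2e^{-\Delta},\qquad
T(\bar N)=V(\bar N,\bar N)+\int_{\bar N}^{N_1}V(N,\bar N)\,dN+V(N_1,\bar N).
$$

Insert the bounds on $h$ and $v$ in the right side of (5.3), and integrate once more to obtain $h_1$. This gives

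$$
|h_1|+|v_1|\le W\left[T(N_k)+\int_{N_k}^{N_1}T(\bar N)\,\bar x^2(1+\bar n)\,d\bar N\right]. \tag{5.4}
$$

No gradient term has been dropped here, so (5.4) also covers repeated stages of growth. It remains to bound $V$.

**The case $\lambda B>2$.** For real $s$ put $t=1-(1+\lambda)s$. Then

$$
\gamma R\,\xi^2=(\gamma\xi^2R^\lambda)^t\,(\gamma^{1+\lambda}\xi^2)^s\,R^{1-\lambda t}\,\xi^{2\lambda s}. \tag{5.5}
$$

All four exponents are non-negative when $s_-\le s\le s_+$, where

$$
s_-=\max\left(0,\frac{\lambda-1}{\lambda(1+\lambda)}\right),\qquad s_+=\frac1{1+\lambda}.
$$

Bound the first factor by (4.7), and the second by (4.8) with $x=\bar x\xi$. Use $R\le e^{B\Delta}$ and $\xi\le e^{-\Delta}$ for the other two. The result is

$$
V\le b^{\,t}\left(\frac{Z}{\bar x^2}\right)^se^{\nu(s-p)\Delta},\qquad\nu=\lambda[(1+\lambda)B-2]. \tag{5.6}
$$

The number $p$ lies strictly between $s_-$ and $s_+$. Indeed, $p>0$ because $\lambda B>2$ and $B\le3$. At $s=p$ one has $1-\lambda t=(1+2\lambda p)/B>0$, and together these give $p>s_-$. Finally, $\nu(s_+-p)=B-3+2/(1+\lambda)>0$.

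Using (5.6) at both ends of the interval, we find

$$
V\le\Phi\,\min\left\{e^{\alpha_+(\Delta-\Delta_*)},\,e^{-\alpha_-(\Delta-\Delta_*)}\right\},\qquad
\Phi=b^{\,1-(1+\lambda)p}\left(\frac{Z}{\bar x^2}\right)^p, \tag{5.7}
$$

where $\alpha_\pm=\nu|s_\pm-p|>0$ and $e^{\nu\Delta_*}=b^{1+\lambda}\bar x^2/Z$.

Hence $T\le(2+\alpha_+^{-1}+\alpha_-^{-1})\,\Phi$. Since $p<1$, the integral in (5.4) is controlled by the convergent integral $\int_0^\infty e^{-2(1-p)n}(1+n)\,dn$. Thus $|h_1|+|v_1|$ is at most a constant times $b^{1-(1+\lambda)p}Z^p$. Inserting this in (3.6) proves the first line of (5.2).

For $\lambda=1$ and $B=3$ we have $p=1/4$ and $\alpha_\pm=1$, so the profile in (5.7) is $e^{-|\Delta-\Delta_*|}$. Its value at any point is at most its integral over either adjacent half-line. The three terms of $T$ together are therefore at most $2\Phi$, and (5.4) gives

$$
|h_1|+|v_1|\le2W\left(1+\tfrac23+\tfrac49\right)b^{1/2}Z^{1/4}.
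$$

The constant in (5.2) is then $1.04\times(38/9)^2\times2K\times17<1.1\times10^6$. This proves (1.1).

**The case $\lambda B\le2$.** Now use only $R\le e^{B\Delta}$ and $R\le g_1/\bar g$:

$$
V\le\bar\gamma\,\min\left\{e^{(2B-3)\Delta},\,(g_1/\bar g)^2e^{-3\Delta}\right\}. \tag{5.8}
$$

This again decays exponentially on both sides of a maximum. Since $\bar\gamma\le\gamma_1\bar g/g_1$, the maximum is at most $\gamma_1(\bar g/g_1)^{3/B-1}$.

Let $g_G$ be the coupling when $k_G$ exits. By (4.4), $r\le K_AX(f_G)(g_1/g_G)^{2\lambda}$. By (A) and (B), $\bar g\le g_G\,[k/(k_G\bar x)]^B$. It follows that

$$
(\bar g/g_1)^{2\lambda}\le K_A\,\Xi\;\bar x^{-2\lambda B},
$$

so $T$ is at most a constant times $\gamma_1\Xi^{p/2}\,\bar x^{\,B-3}$. The integral in (5.4) converges because $B>1$. This proves the second line of (5.2).

For the full range $B=3$, the exponent is

$$
p=\frac{3\lambda-2}{\lambda(3\lambda+1)}\quad\left(\lambda>\tfrac23\right),\qquad\qquad p=0\quad\left(\lambda\le\tfrac23\right). \tag{5.9}
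$$

There is thus a threshold at $\lambda=2/3$, which falls between the Type I and the heterotic couplings.

## 6. Extremal backgrounds.

I now show that (5.2) is attained. There are positive constants $C_0$ and $c_0$, depending only on $\lambda$ and $B$, with the following property. Suppose that

$$
\epsilon\ge C_0\gamma_1^2,\qquad f\ge3f_G,\qquad\Xi\le c_0,\qquad
r\le\gamma_1^2\,(f_G/f_1)^{\max(0,\,4-2\lambda B)}, \tag{6.1}
$$

where $f_1$ is fixed by $X(f_1)=\gamma_1^2$. Then some background satisfying (A)-(D) has a seed fraction of at least $c_0r$, and

$$
\Omega_g(f)\ge c_0\,\Omega_r\,\gamma_1^2\,\Xi^{\,p}. \tag{6.2}
$$

At fixed $\epsilon/\gamma_1^2$, this matches (5.2) up to a constant. The condition $\Xi\le c_0$ selects the range in which the seeds are a real restriction.

Take $H=H_1$ from $n=-n_G$ to $n=n_1$, where $n_G=\ln(f/f_G)$ and $n_1=\ln(f_1/f)$. Let radiation dominate afterwards. Put $L(n)=\ln(g_1/g)$, and fix $L(0)=\ell$ by $e^{-2\lambda\ell}=\Xi$.

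For $\lambda B>2$ choose

$$
\beta=\begin{cases}
2/\lambda,&-n_G<n<0,\\
B,&0<n<n_B\equiv\ell/[(1+\lambda)B-2],\\
2/(1+\lambda),&n_B<n<n_e\equiv\lambda\ell/2,\\
0,&n_e<n<n_1 .
\end{cases} \tag{6.3}
$$

For $\lambda B\le2$ choose $\beta=B$ up to $n_B=n_e\equiv\ell/B$, and $\beta=0$ afterwards.

In both cases $L(n_e)=0$, and the last condition in (6.1) is equivalent to $n_e\le n_1$. For small $c_0$ one has $n_B>1$, and $n_G>1$ by (6.1), so condition (B) holds.

Before $-n_G$, attach the dilaton-driven phase if $\lambda\le4/\sqrt3$. For larger $\lambda$ that phase itself violates (D), and the first stage is continued to the infinite past instead.

**Seeds.** By (4.4), the seed fraction equals $X(f_G)e^{2\lambda L(-n_G)}$ within constant factors. In both cases this expression is exactly $r$.

**Back-reaction.** By (4.4), a mode which exits at $\bar n$ contributes at most $K_A\gamma^2\xi^4R^{2\lambda}$. In the dilaton-driven phase $\xi^4R^{2\lambda}$ is non-increasing for $\lambda\le4/\sqrt3$, so it is enough to consider the string phase.

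If $\lambda B\le2$, then $\xi^4R^{2\lambda}\le1$ at all times. If $\lambda B>2$, put $U=\lambda L+2n$, so that

$$
\gamma^2\xi^4R^{2\lambda}=\gamma_1^2\exp\{2\,[U(\bar n)-U(n)-L(n)]\}. \tag{6.4}
$$

The function $U$ equals $\lambda\ell$ in the first stage, decreases in the second, and returns to $\lambda\ell$ at $n_e$. The function $U+L$ decreases to $\lambda\ell$ at $n_B$, stays constant until $n_e$, and then increases. The exponent in (6.4) is thus non-positive for $\bar n\le n_e$. For $\bar n>n_e$ it equals $-4(n-\bar n)$. Condition (D) therefore holds with $C_0=K_A$.

**Gravitons.** For $n\ge\bar n\ge0$ define

$$
\Theta(n)=e^{(2B-3)\min(n,n_B)},\qquad
\Gamma(n,\bar n)=\mathcal G(n,\bar n)+\int_{\bar n}^n\mathcal G(m,\bar n)\,dm .
$$

The rate $2\beta-3$ equals $2B-3>0$ before $n_B$, and is at most $-3/5$ afterwards. Hence there are constants $C_1,c_1>0$, depending only on $B$, such that

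$$
\Gamma(n,\bar n)\le C_1\frac{\Theta(n)}{\Theta(\bar n)},\qquad\qquad
\Gamma(n_1,\bar n)\ge c_1\frac{\Theta(n_1)}{\Theta(\bar n)}\quad\text{if }\bar n\le n_B-1 .
$$

Consider the real solution of (3.4) with $(h,v)=(0,1)$ at some $n_0\ge0$. By (5.3) it satisfies

$$
h+v=\Gamma(n,n_0)-\int_{n_0}^n\Gamma(n,\bar n)\,e^{-2\bar n}\,\bar h\,d\bar n . \tag{6.5}
$$

The function $h$ satisfies the same equation with a smaller positive kernel. Gronwall's inequality then gives $|h|\le C_1e^{C_1/2}\,\Theta(n)/\Theta(n_0)$.

At $n=n_1$, the integral in (6.5) is therefore at most $\frac12C_1^2e^{C_1/2}e^{-2n_0}\,\Theta(n_1)/\Theta(n_0)$. Fix $n_0$, depending only on $B$, so that this is less than half of the lower bound on $\Gamma(n_1,n_0)$. Then choose $c_0$ so small that $n_B\ge n_0+1$.

The real linear map from the data at $n_0$ to $h_1+v_1$ thus has norm at least a constant times $\Theta(n_1)$. For the vacuum mode, $\mathcal N_h\le Ke^{4n_0}$ and $\gamma\ge\gamma_1e^{-\ell}$ at $n_0$. The second inequality in (2.4) gives

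$$
|h_1+v_1|\ge{\rm const}\times\gamma_1\,e^{-\ell+(2B-3)n_B}
={\rm const}\times\gamma_1\,\Xi^{\,p/2}.
$$

The last equality holds because $\ell-(2B-3)n_B=\lambda p\,\ell$ in both cases. With (3.7), this proves (6.2).

The history (6.3) has a simple reading. The coupling first grows at the rate which makes the photon spectrum flat. When the target mode exits, the coupling accelerates and excites the growing mode. Once the back-reaction limit is reached, it slows down and follows that limit.

## 7. Seed fields and graviton detection.

In this Section I take $\lambda=1$ and $B=3$. I write $h_{100}$ for the present Hubble constant in units of 100 km s$^{-1}$ Mpc$^{-1}$, and use $h_{100}^2\Omega_r=4.2\times10^{-5}$.

### 7.1. Interferometers.

In the model of [1], seeds and homogeneity require $1<\beta\le2$. The ratio $\Omega_g/\Omega_r$ is then at most of order $\gamma_1^2(f/f_1)^2$, or about $10^{-16}\gamma_1^2$ at 100 Hz. By contrast, for $r=10^{-34}$ the factor $\Xi^{1/4}$ in (5.2) is about $0.3$ at that frequency.

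To show that this room can be used, with no undetermined constants, I give an exactly solvable example. Keep $H=H_1$ throughout. Take $\beta=2$ until the mode of frequency $f_*$ exits, and $\beta=0$ from then until the radiation era begins at $N_1$.

In the first stage the vacuum solutions of (2.3) are

$$
P_A=\Big(1+\frac ix\Big)e^{ix},\quad Q_A=\Big(\frac3x+\frac{3i}{x^2}-i\Big)e^{ix},\qquad
P_h=e^{ix},\quad Q_h=\Big(\frac1x-i\Big)e^{ix}. \tag{7.1}
$$

Hence $\mathcal N_A=1+2x^{-2}+\frac92x^{-4}$, and $\mathcal N_A$ is conserved in the second stage. Condition (D) holds with $\epsilon=7.5\,\gamma_1^2$, and $r=\frac92X(f_*)$ for $f_G\ll f_*$.

In the second stage $h$ is a combination of $\cos x+x\sin x$ and $\sin x-x\cos x$. Matching $h$ and $v$ at the transition gives, for $f\ll f_1$,

$$
\Omega_g=\tfrac12\,\Omega_r\gamma_1^2\left\{[\sin y+j_1(y)]^2+y^2j_1(y)^2\right\},\qquad y=f/f_*, \tag{7.2}
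$$

where $j_1(y)=(\sin y-y\cos y)/y^2$.

Choose $H_1=0.1M_P$, as in [4], and $f_*=300$ Hz. The dilaton then stops about 18 e-folds before the end of the string phase, and

$$
r\simeq1.6\times10^{-34},\qquad h_{100}^2\Omega_g(100\ {\rm Hz})\simeq7\times10^{-10},\qquad\epsilon\simeq1.3\times10^{-3}. \tag{7.3}
$$

These values meet the seed and detectability criteria of both [1] and [4], well inside the linear regime. The overlap test of [4] between heterotic and Type I strings therefore depends on the assumption of constant $\beta$.

### 7.2. Pulsar timing.

At low frequency the situation is reversed. Eq. (1.1) gives

$$
h_{100}^2\Omega_g\le4.3\times10^{-10}\;\epsilon^{3/4}\left(\frac{H_1}{M_P}\right)^{1/2}
\left(\frac{f}{10^{-8}\,{\rm Hz}}\right)\left(\frac{10^{-34}}{r}\right)^{1/4}. \tag{7.4}
$$

For a strain spectrum $\propto f^{-2/3}$, NANOGrav reports the amplitude $2.4^{+0.7}_{-0.6}\times10^{-15}$ at $f=1\,{\rm yr}^{-1}$ [13]. At $10^{-8}$ Hz this corresponds to $h_{100}^2\Omega_g\simeq1.7\times10^{-9}$, or $0.9\times10^{-9}$ at the lower end of the interval.

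Both values exceed (7.4) for $r\ge10^{-34}$, even with $\epsilon=1$ and $H_1=M_P$. No heterotic background satisfying (A)-(D) with $H_1\le M_P$ can therefore supply both the seeds and this signal.

Each requirement can be met separately. The example (7.3) gives the seeds, and a frozen dilaton with $H_1\simeq0.07M_P$ gives the pulsar-timing amplitude. For the Type I coupling $p=0$, and by (6.2) the seeds cause no power-law suppression of the gravitons at any frequency. Once $\beta$ is free to vary, it is the pulsar-timing band that separates the two couplings.

## 8. Conclusion.

The graviton and photon spectra of a pre-big-bang background remain linked when the string phase is not a power law. The link is the bound (5.2), whose exponents are optimal. For the heterotic coupling it replaces the two disjoint regions of [1] by a frontier $\Omega_g\propto f\,r^{-1/4}$, which passes through the range of ground-based interferometers and below the pulsar-timing signal.

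The two halves of the result have different scope. The upper bound, and with it the pulsar-timing exclusion, remains valid if later dissipation weakens the seeds or if further constraints are imposed on the background.

The examples establish compatibility in the sense of [1,4], with $r$ counting the total electromagnetic energy. I have not derived them from an $\alpha'$-corrected action. Nor have I tested them against plasma conductivity, the Schwinger effect [10], or the axion constraints of [5,6], all of which may reduce the allowed region.

## References

1. M. Gasperini, *Amplification of vacuum fluctuations in string cosmology backgrounds*, hep-th/9506140.
2. R. Brustein, M. Gasperini, M. Giovannini and G. Veneziano, Phys. Lett. B361, 45 (1995).
3. M. Gasperini, M. Giovannini and G. Veneziano, Phys. Rev. Lett. 75, 3796 (1995); D. Lemoine and M. Lemoine, Phys. Rev. D52, 1955 (1995).
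4. M. Gasperini and S. Nicotri, *Observable (?) cosmological signatures of superstrings in pre-big bang models of inflation*, hep-th/0511039.
5. M. Gasperini, *Constraints on the production of primordial magnetic seeds in pre-big bang cosmology*, arXiv:1702.06030.
6. P. Conzinu, G. Fanizza, M. Gasperini, E. Pavone, L. Tedesco and G. Veneziano, *Constraints on the Pre-Big Bang scenario from a cosmological interpretation of the NANOGrav data*, arXiv:2412.01734.
7. M. Gasperini, *Relic gravitons from the pre-big bang: what we know and what we do not know*, hep-th/9607146.
8. V. Demozzi, V. Mukhanov and H. Rubinstein, JCAP 08, 025 (2009).
9. T. Fujita and S. Mukohyama, *Universal upper limit on inflation energy scale from cosmic magnetic field*, arXiv:1205.5031.
10. D. Green and T. Kobayashi, *Constraints on primordial magnetic fields from inflation*, arXiv:1511.08793; Y. Shtanov and M. Pavliuk, *Model-independent constraints in inflationary magnetogenesis*, arXiv:2004.00947.
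11. M. S. Turner and L. M. Widrow, Phys. Rev. D37, 2743 (1988).
12. S. A. Denisov, *Continuous analogs of polynomials orthogonal on the unit circle. Krein systems*, arXiv:0908.4049; J. Weidmann, *Spectral Theory of Ordinary Differential Operators* (Springer, Berlin, 1987).
13. G. Agazie et al. (NANOGrav Collaboration), *The NANOGrav 15-year data set: evidence for a gravitational-wave background*, arXiv:2306.16213.
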